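\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\X}{\mathcal X}
\newcommand{\Ob}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\numberwithin{equation}{section}

\title[Isotopically trivial automorphisms]{Isotopically trivial automorphisms of compact complex surfaces and threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a simply connected compact complex $3$-fold whose automorphism group is discrete and not finitely generated, although all its elements are $C^\infty$-isotopic to the identity. Every countable free group and every closed orientable surface group of genus at least two occurs in the same way. On a compact complex surface, we show that the automorphisms homotopic to the identity form only finitely many components. For class VII, this uses the recently announced proof of the global spherical shell conjecture.
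\end{abstract}

\maketitle

\section{Introduction.}

Let $X$ be a compact connected complex manifold. Its group of biholomorphisms $\Aut(X)$ is a complex Lie group. We write $\Aut^0(X)$ for its identity component and $\Diff^0(X)$ for that of the group of $C^\infty$-diffeomorphisms. Following Meersseman \cite{Me1}, set
\[
\Aut^1(X):=\Aut(X)\cap\Diff^0(X).
\]
The main theorem of \cite{Me1} provides, for each $a>3$, a $3$-fold with $\Aut(X)=\Aut^1(X)$ and $\Aut^1(X)/\Aut^0(X)\simeq\Z_a$.

The aim of this note is to show that this quotient can be very large in dimension three, and not before. Let $H$ be a free product of finitely many groups, each of which is
\begin{enumerate}
\item[(a)] finite cyclic, or
\item[(b)] free of finite or countably infinite rank, or
\item[(c)] the fundamental group of a closed orientable surface of genus $\geq 2$.
\end{enumerate}
We construct a simply connected compact $3$-fold $\X$ with
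\begin{equation}\label{goal}
\Aut^0(\X)=\{Id\}\qquad\text{and}\qquad \Aut(\X)=\Aut^1(\X)\simeq H,
\end{equation}
see Theorem \ref{main} and Corollary \ref{cor}. In particular,
\begin{equation}\label{three}
\Aut^1(X)/\Aut^0(X)\ \text{ need not be finitely generated if }\dim X\geq 3.
\end{equation}
In the other direction, Theorem \ref{surfaces} gives
\begin{equation}\label{two}
\Aut^1(X)/\Aut^0(X)\ \text{ is finite if }\dim X\leq 2.
\end{equation}
For class VII surfaces whose minimal model has $b_2>0$, statement \eqref{two} relies on the existence of a global spherical shell, a proof of which is announced in the preprint \cite{GSS}. Nothing else in this note depends on that preprint.

Section \ref{motive} explains where the question comes from and what was known. The idea of the construction is as follows. For suitable Kleinian groups $\Gamma$ generated by elements of finite order, $\Gamma\backslash\mathrm{PSL}_2(\C)$ has a smooth equivariant compactification which is simply connected. We blow up a few points of the open orbit. The remaining automorphisms form an intersection of conjugates of $\Gamma$, which we are able to prescribe. Each of them is the endpoint of a path in $\mathrm{PSL}_2(\C)$. This path drags the blown-up points along loops, and contracting these loops produces an isotopy of the blow-up.

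\section{Motivations.}\label{motive}

The Teichm\"uller stack of a compact smooth manifold $M$ is the quotient of the space of complex structures on $M$ by $\Diff^0(M)$. Its isotropy group at $X$ is $\Aut^1(X)$. Infinitesimal deformation theory only detects $\Aut^0(X)$, and the quotient $\Aut^1(X)/\Aut^0(X)$ is part of the holonomy of the stack \cite{Me2,Me3}. Meersseman asked whether this quotient can be infinite, see \cite[\S 5]{Me1} and \cite[Problem 8.1]{Me2}. We address the following more precise question.

\medskip
\noindent{\bf Problem.} {\sl In which dimensions is $\Aut^1(X)/\Aut^0(X)$ always finite, or at least finitely generated? In the first dimension where this fails, which groups appear?}
\medskip

If $X$ is K\"ahler, the quotient is finite by the theorem of Lieberman and Fujiki \cite{Lieb,Fuj}. Catanese and Liu \cite{CL} realized every finite cyclic group as $\Aut^1$ of a rational surface, so there is no uniform bound in \eqref{two}. We take from their paper the idea of blowing up a point with non-trivial stabilizer and moving it to get an isotopy. Stabilizers of points are also the source of Lesieutre's projective variety with a discrete, non-finitely generated automorphism group \cite{Les}; see \cite{DOYZ} for a rational surface. In such examples, however, only finitely many automorphisms act trivially on cohomology.

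The compactifications that we use go back to Guillot \cite{Gui}, see also \cite{Men}. Automorphism groups of several classes of minimal non-K\"ahler surfaces are described in \cite{We,PS,CS}. Statement \eqref{two} also requires control of their blow-ups. There, homotopy and cohomology behave differently, see Section \ref{fin}.

\section{The manifolds $\X$.}\label{construction}

Let $G=\mathrm{PSL}_2(\C)$. We regard it as the complement, in the projective space $\PP^3$ of $2\times 2$ matrices, of the quadric of matrices of rank one. A discrete subgroup $\Gamma$ with domain of discontinuity $\Omega(\Gamma)\subset\PP^1$ acts properly discontinuously on $\HH^3\cup\Omega(\Gamma)$. It is \emph{convex cocompact} if the quotient is compact. In that case its finite subgroups have bounded order.

\begin{definition}
A non-trivial discrete subgroup $\Gamma$ of $G$ is \emph{admissible} if it is convex cocompact and generated by elements having a fixed point in $\Omega(\Gamma)$.
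\end{definition}

Non-trivial finite subgroups are admissible. So are cocompact Fuchsian groups whose quotient has genus zero, since they are generated by elliptic elements. All discs below are round and closed. The \emph{opposite} of a disc is the closure of its complement.

\begin{lemma}\label{klein}
Let $\Gamma_0,\dots,\Gamma_k$ be admissible. For each $i$, let $D_i\subset\Omega(\Gamma_i)$ be a disc which is disjoint from its images under the non-trivial elements of $\Gamma_i$. Assume that the opposite discs $B_i$ are pairwise disjoint. Then the group $\Gamma$ generated by the $\Gamma_i$ is their free product and is admissible.
\end{lemma}

\begin{proof}
Under these hypotheses, the Klein--Maskit combination theorem \cite[VII.C.2]{Mas} states that $\Gamma$ is discrete, convex cocompact, and the free product of the $\Gamma_i$.

The set $W_i=\Omega(\Gamma_i)\setminus\Gamma_iD_i$ is open, $\Gamma_i$-invariant and contained in $B_i$. A non-trivial element of $\Gamma_j$ sends every $B_l$ with $l\neq j$ into $B_j$. Hence every element of $\Gamma\setminus\Gamma_i$ sends $W_i$ into $\Gamma_iD_i$, which is disjoint from $W_i$. It follows that $W_i\subset\Omega(\Gamma)$. Finally, $W_i$ contains every point of $\Omega(\Gamma_i)$ fixed by a non-trivial element of $\Gamma_i$.
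\end{proof}

Let $K$ be a countable subgroup of $G$. We say that $(g_0,\dots,g_k)\in G^{k+1}$ is \emph{free over $K$} if the $g_i$ freely generate a free group $L$ and $K*L\to G$ is injective. The next fact is classical.

\begin{lemma}\label{generic}
The tuples which are free over $K$ are dense in $G^{k+1}$.
\end{lemma}

\begin{proof}
By induction, it is enough to treat a single element $g$. By Baire's theorem, it is enough to show that no word $g^{n_1}\kappa_1\cdots g^{n_m}\kappa_m$, with $n_j\neq0$ and $\kappa_j\in K\setminus\{1\}$, is trivial for all $g$. Choose $x\neq y$ in $\PP^1$ such that each $\kappa_j$ sends $\{x,y\}$ to a disjoint set. Let $g$ fix $x$ and $y$, and let its multiplier tend to infinity. Each $g^{n_j}$ tends in $\PP^3$ to a matrix of rank one whose kernel and image are $x$ and $y$ in some order. So the word tends to a matrix of rank one.
\end{proof}

Let $\Gamma$ be admissible. For $x\in\PP^1$, let $\ell_x\subset\PP^3$ be the line of matrices with image $x$. Set
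\[
U=G\cup\bigcup_{x\in\Omega(\Gamma)}\ell_x .
\]
The group $\Gamma$ acts on $U$ by left multiplication, and $G$ by right multiplication. Let $\hat U$ be the blow-up of $U$ along those lines $\ell_x$ for which the stabilizer $\Gamma_x$ is non-trivial.

\begin{proposition}\label{Y}
The quotient $Y_\Gamma=\Gamma\backslash\hat U$ is a simply connected compact complex $3$-fold. The group $G$ acts faithfully on it with dense open orbit $\Gamma\backslash G$. The complement of this orbit has a $G$-equivariant holomorphic map to $\PP^1$.
\end{proposition}

\begin{proof}
View $\HH^3\cup\PP^1$ as the set of non-zero positive semi-definite Hermitian matrices up to scale. The map $[A]\mapsto[AA^*]$ from $\PP^3$ to this ball is continuous, proper and $\Gamma$-equivariant, and $U$ is the preimage of $\HH^3\cup\Omega(\Gamma)$. So $U$ is open, and $\Gamma$ acts on it properly discontinuously with compact quotient. In particular the blown-up lines, which are disjoint, form a locally finite family.

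The action of $\Gamma$ is free on $G$, and each point of $\ell_x$ has stabilizer $\Gamma_x$. In a suitable basis whose first vector spans $x$, this group is generated by $\mathrm{diag}(1,\zeta)$, with $\zeta$ a root of unity. This element multiplies the second row of a matrix by $\zeta$, and $\ell_x$ is defined by the vanishing of that row. On $\hat U$, it is therefore a complex reflection along the exceptional divisor. Hence $Y_\Gamma$ is smooth.

As $U\setminus G$ is a hypersurface, $\pi_1(G)$ surjects onto $\pi_1(U)$. In the basis above, $\pi_1(G)$ is generated by the boundary of the disc $\{\mathrm{diag}(1,z):|z|\leq1\}$, which lies in $U$. So $U$ and $\hat U$ are simply connected. By Armstrong's theorem \cite{Arm}, $\pi_1(Y_\Gamma)$ is the quotient of $\Gamma$ by the subgroup generated by the elements with a fixed point in $\hat U$. It is trivial by admissibility.

The action of $G$ is faithful because $G$ is simple. The last map sends a matrix of rank one to its kernel.
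\end{proof}

Fix now admissible groups $\Gamma_1,\dots,\Gamma_k$, not necessarily distinct, with $k\geq2$. Choose an odd prime $p$ which is not the order of an element of any of them. Let $\Gamma_0\subset G$ be dihedral of order $2p$. Its normalizer $N_0$ is finite. Let $K$ be the group generated by $N_0,\Gamma_1,\dots,\Gamma_k$.

Take a small disc $D_i$ around a point of $\Omega(\Gamma_i)$ with trivial stabilizer. The condition that the discs opposite to the $g_iD_i$ be pairwise disjoint defines a non-empty open set of tuples $(g_0,\dots,g_k)$. Choose one which is free over $K$. By Lemma \ref{klein}, the group
\begin{equation}\label{Gamma}
\Gamma=g_0\Gamma_0g_0^{-1}*\dots*g_k\Gamma_kg_k^{-1}\ \subset\ K*L
\end{equation}
is admissible. Its non-trivial elements are the words
\begin{equation}\label{word}
g_{i_1}\,\gamma_1\,(g_{i_1}^{-1}g_{i_2})\,\gamma_2\cdots\gamma_m\,g_{i_m}^{-1},
\qquad \gamma_j\in\Gamma_{i_j}\setminus\{1\},\quad i_j\neq i_{j+1},
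\end{equation}
and these are reduced in $K*L$. The projection $K*L\to L$ kills $\Gamma$, so the cosets $\Gamma g_i$ are distinct.

\begin{definition}
With $\Gamma$ as in \eqref{Gamma}, we denote by $\X$ the blow-up of $Y=Y_\Gamma$ at the $k$ points $y_i=\Gamma g_i$, $1\leq i\leq k$.
\end{definition}

\section{Computation of the automorphism groups.}\label{computation}

Our main result is the following.

\begin{theorem}\label{main}
For any admissible groups $\Gamma_1,\dots,\Gamma_k$, the manifold $\X$ is a simply connected compact complex $3$-fold satisfying
\[
\Aut^0(\X)=\{Id\}\qquad\text{and}\qquad
\Aut(\X)=\Aut^1(\X)\simeq\Gamma_1\cap\dots\cap\Gamma_k .
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $H$ be a free product of finitely many groups of types {\rm (a), (b), (c)}. There is a simply connected compact complex $3$-fold satisfying \eqref{goal}. For each $n\geq3$, there is a simply connected compact complex $n$-fold $X$ with $\Aut(X)=\Aut^1(X)$ and $\Aut^1(X)/\Aut^0(X)\simeq H$.
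\end{corollary}

The corollary is deduced in Section \ref{groups}. We split the proof of the theorem into five lemmas.

\begin{lemma}\label{fields}
We have $\Aut^0(Y)=G$.
\end{lemma}

\begin{proof}
A holomorphic vector field on $Y$ lifts to a $\Gamma$-invariant field $v$ on $U$ minus the blown-up lines. It extends to $U$ by Hartogs' theorem.

Every section of $\Ob(2)$ over $U$ is a polynomial. Indeed, choose coordinates such that $U$ contains the line $z_2=z_3=0$. The Taylor coefficient of $z_2^az_3^b$ is a holomorphic function on $\C^2\setminus\{0\}$, homogeneous of degree $2-a-b$. It is thus a polynomial, and vanishes if $a+b>2$. Applying this to the sections $z_j^2\,v(z_i/z_j)$, we see that $v$ extends to $\PP^3$.

The space of vector fields on $\PP^3$ is
\[
\mathfrak{sl}(\C^2\otimes\C^2)=(\mathfrak{sl}_2\otimes1)\oplus(\mathfrak{sl}_2\otimes\mathfrak{sl}_2)\oplus(1\otimes\mathfrak{sl}_2),
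\]
and left multiplication acts on the first factor. By \eqref{Gamma}, $\Gamma$ contains a non-abelian free group, so it is Zariski dense in $G$. Hence $v$ lies in the last summand, which is the Lie algebra of the right action.
\end{proof}

\begin{lemma}\label{autY}
We have $\Aut(Y)=G$.
\end{lemma}

\begin{proof}
An automorphism $f$ normalizes $\Aut^0(Y)=G$. Holomorphic automorphisms of the group $G$ are inner, so we may assume that $f$ commutes with $G$. It then sends the base point of $\Gamma\backslash G$ to a point $\Gamma n$ with the same stabilizer, so $n$ normalizes $\Gamma$. It suffices to prove that $n\in\Gamma$, for then $f=Id$.

Put $\Gamma_0'=g_0\Gamma_0g_0^{-1}$. The finite group $n\Gamma_0'n^{-1}$ is conjugate in $\Gamma$ to a subgroup of a factor of \eqref{Gamma}. By the choice of $p$, this factor is $\Gamma'_0$. After multiplying $n$ by an element of $\Gamma$, we thus have $n=g_0\nu g_0^{-1}$ with $\nu\in N_0\subset K$. Suppose $\nu\neq1$ and take $\gamma\in\Gamma_1\setminus\{1\}$. The element
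\[
n\,g_1\gamma g_1^{-1}\,n^{-1}=g_0\,\nu\,(g_0^{-1}g_1)\,\gamma\,(g_1^{-1}g_0)\,\nu^{-1}g_0^{-1}
\]
lies in $\Gamma$ and is written in reduced form. Comparing with \eqref{word} gives $\nu\in\Gamma_0$.
\end{proof}

\begin{lemma}\label{descend}
Every automorphism of $\X$ descends to an automorphism of $Y$ preserving $\{y_1,\dots,y_k\}$.
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_k$ be the exceptional divisors. We show that they are the only submanifolds isomorphic to $\PP^2$ with normal bundle $\Ob(-1)$. Suppose that $E$ is another one.

If $E$ meets some $E_i$, the intersection contains a curve $C$. Then $E\cdot C>0$, because $E$ cuts a non-zero effective divisor on the plane $E_i$. But $E\cdot C<0$, because $C\subset E$. So $E$ misses all the $E_i$ and may be viewed in $Y$. Its normal bundle has no non-zero section, hence $E$ is $G$-invariant. It therefore misses the open orbit, and Proposition \ref{Y} gives a non-constant holomorphic map $\PP^2\to\PP^1$. This is impossible.
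\end{proof}

\begin{lemma}\label{stab}
An element $h\in G$ preserves $\{y_1,\dots,y_k\}$ if and only if it belongs to $\Gamma_1\cap\dots\cap\Gamma_k$. In that case it fixes every $y_i$.
\end{lemma}

\begin{proof}
The stabilizer of $y_i$ is $g_i^{-1}\Gamma g_i$, which contains $\Gamma_i$. Conversely, assume $y_ih=y_{\sigma(i)}$ for a permutation $\sigma$. Then $h\in g_i^{-1}\Gamma g_{\sigma(i)}$, so its projection to $L$ equals $g_i^{-1}g_{\sigma(i)}$ for every $i$. Since $k\geq2$, this forces $\sigma=Id$.

By \eqref{word}, an element of $g_i^{-1}\Gamma g_i$ either belongs to $\Gamma_i$, or has a reduced form in which the first of the letters $g_j^{\pm1}$ is $g_i^{-1}$. The second alternative cannot hold for both $i=1$ and $i=2$. So $h\in K$, and the first alternative holds for all $i$.
\end{proof}

\begin{lemma}\label{isotopy}
Let $f\in\Aut^0(Y)$ fix every $y_i$. Then its lift to $\X$ belongs to $\Diff^0(\X)$.
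\end{lemma}

\begin{proof}
Let $B$ be a disjoint union of $k$ small closed balls centred at the origin of $\C^3$. Let $\mathcal E$ be the space of smooth orientation-preserving embeddings $B\to Y$. Let $\mathcal E'\subset\mathcal E$ consist of the holomorphic ones sending the $i$-th centre to $y_i$, and fix $e\in\mathcal E'$.

If the balls are small enough, $e$ is joined to $f\circ e$ by a path in $\mathcal E'$. Indeed, each germ $\phi=e^{-1}\circ f\circ e$ is joined to its linear part by the germs $\phi(sz)/s$, and $\mathrm{GL}_3(\C)$ is connected.

Taking $1$-jets at the centres gives a weak homotopy equivalence from $\mathcal E$ to a bundle with fibre $\mathrm{GL}_6^+(\R)^k$ over the complement of the diagonals in $Y^k$. This base is simply connected, because $Y$ is and the diagonals have real codimension $6$. So $\pi_1(\mathcal E,e)$ is generated by the loops obtained by rotating one of the balls by $(z_1,z_2,z_3)\mapsto(\exp(2i\pi t)z_1,z_2,z_3)$. These loops lie in $\mathcal E'$. Consequently, every path from $e$ to $f\circ e$ in $\mathcal E$ is homotopic with fixed endpoints to a path in $\mathcal E'$.

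Apply this to $f_t\circ e$, where $f_t$ is a path from $Id$ to $f$ in $\Aut^0(Y)$. The restriction map $\phi\mapsto\phi\circ e$ from $\Diff^0(Y)$ to $\mathcal E$ is a locally trivial fibration \cite{Pal}. Lifting the homotopy with fixed endpoints, we get a path $f'_t$ from $Id$ to $f$ in $\Diff^0(Y)$ with $f'_t\circ e\in\mathcal E'$. Each $f'_t$ fixes the points $y_i$ and is holomorphic on a fixed neighborhood of them. So this path lifts to a path of diffeomorphisms of $\X$.
\end{proof}

Lemmas \ref{autY}, \ref{descend} and \ref{stab} identify $\Aut(\X)$ with $\Gamma_1\cap\dots\cap\Gamma_k$. This group is countable, so $\Aut^0(\X)$ is trivial. Lemma \ref{isotopy} and Proposition \ref{Y} complete the proof of Theorem \ref{main}.

\section{Intersections of admissible groups.}\label{groups}

Let $\mathcal C$ be the class of groups isomorphic to an intersection of finitely many admissible groups.

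\begin{lemma}
The class $\mathcal C$ contains the groups of types {\rm (a)} and {\rm (c)}.
\end{lemma}

\begin{proof}
Type (a) is clear. For (c), uniformize the curve $y^2=x^{2g+1}+1$, of genus $g\geq2$, by a Fuchsian group $\Pi$. The automorphisms $y\mapsto-y$ and $x\mapsto \exp(2i\pi/(2g+1))x$ generate two cyclic groups of coprime orders, both with quotient $\PP^1$. Their preimages in $\mathrm{PSL}_2(\R)$ are admissible and intersect in $\Pi$.
\end{proof}

\begin{lemma}\label{schottky}
Let $a_1,\dots,a_r\in G$ be loxodromic, with $2r$ distinct fixed points. For $N$ large, the elements $a_i^{2N}$ freely generate a group $\Lambda$ which is the intersection of two admissible groups. In particular, $\mathcal C$ contains the free groups of finite rank.
\end{lemma}

\begin{proof}
Let $z_i$ be a coordinate in which $a_i(z_i)=\lambda_iz_i$ with $|\lambda_i|>1$, and let $x_i$ be the point $z_i=\infty$. For $c\in\C^*$, consider the involutions
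\[
s_i(z_i)=c\lambda_i^{N}/z_i,\qquad t_i(z_i)=c\lambda_i^{-N}/z_i .
\]
They satisfy $s_it_i=a_i^{2N}$. Choose $R$ such that the $2r$ discs $|z_i|\geq R$ and $|z_i|\leq1/R$ are disjoint. For $N$ large and $1/2<|c|<2$, Lemma \ref{klein} applies to our $2r$ groups of order two, with these as opposite discs. Their free product $\Theta_c$ is admissible. It contains the group $\Lambda$, which is free on the $a_i^{2N}$ and independent of $c$.

Since $s_i$ inverts $a_i$, an element of $\Theta_c\setminus\Lambda$ can be written as
\begin{equation}\label{uword}
u_0s_{i_1}u_1\cdots s_{i_m}u_m,\qquad m\geq1,\quad u_j\in\Lambda,
\end{equation}
where $u_j\notin\langle a_{i_j}^{2N}\rangle$ whenever $i_j=i_{j+1}$. For $0<j<m$, we then have $u_j(x_{i_{j+1}})\neq x_{i_j}$. Otherwise $u_ja_{i_{j+1}}^{2N}u_j^{-1}$ and $a_{i_j}^{2N}$ would generate a solvable, hence cyclic, subgroup of the free group $\Lambda$, contradicting the condition on $u_j$.

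Fix the indices and the $u_j$, and let $c\to\infty$. Then $s_i$ tends in $\PP^3$ to a matrix whose kernel and image are both $x_i$. So \eqref{uword} tends to a matrix of rank one, and is a non-constant rational function of $c$. It therefore lies in the countable group $\Theta_1$ for only countably many $c$. There are countably many words \eqref{uword}, so $\Theta_c\cap\Theta_1=\Lambda$ for all but countably many $c$.
\end{proof}

\begin{lemma}
The class $\mathcal C$ contains the free group of countably infinite rank.
\end{lemma}

\begin{proof}
Let $q=x^2+y^2-3z^2$, and identify the identity component of $\mathrm O(q,\R)$ with $\mathrm{PSL}_2(\R)$. The reflections in the vectors $(-1,1,0)$, $(0,-1,0)$ and $(3,0,1)$ preserve $\Z^3$. Their mirrors bound a triangle with angles $\pi/2$, $\pi/4$, $\pi/6$. The corresponding Fuchsian triangle group $\Delta$ is admissible. Being cocompact, it has finite index in the discrete group $\mathrm O(q,\Z)$.

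The two elements
\[
a(x,y,z)=(x,\,2y+3z,\,y+2z),\qquad
b(x,y,z)=\Big(\frac{14x+15z}{11},\,y,\,\frac{5x+14z}{11}\Big)
\]
are hyperbolic, with four distinct fixed points. Let $\Lambda$ be the free group on $\alpha=a^{2N}$ and $\beta=b^{2N}$ given by Lemma \ref{schottky}. Then $H=\Lambda\cap\Delta$ is free and belongs to $\mathcal C$.

The eigenvalue $(14+5\sqrt3)/11$ of $b$ is not an algebraic integer. So no non-trivial power of $\beta$ lies in $\Delta$, and the cosets $H\beta^n$ are distinct. On the other hand, fix $n$ and let $d$ be a common denominator of the entries of $\beta^{\pm n}$. Some power of $\alpha$ is congruent to the identity modulo $d^2$, and its conjugate by $\beta^n$ is integral. Hence $\beta^n\alpha^m\beta^{-n}\in H$ for some $m>0$.

In the coset graph of $H$ in $\Lambda$, each of the infinitely many vertices $H\beta^n$ thus lies on a reduced loop at the base vertex. If $H$ were finitely generated, all such loops would lie in the finite subgraph traced by the generators. So $H$ has infinite rank.
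\end{proof}

\begin{lemma}
The class $\mathcal C$ is stable under finite free products.
\end{lemma}

\begin{proof}
Let $H=\bigcap\Gamma_i$ and $H'=\bigcap\Gamma'_i$. Repeating some groups, we may use the same set of indices. Non-empty domains of discontinuity are open and dense. So there is a disc $D$ in $\bigcap\Omega(\Gamma_i)$ which is disjoint from its non-trivial translates under each $\Gamma_i$. Choose $D'$ likewise for the $\Gamma'_i$.

Let $K$ be generated by all these groups. Take $g$ free over $K$ such that the discs opposite to $D$ and $gD'$ are disjoint. The groups $\Gamma_i*g\Gamma'_ig^{-1}$ are admissible by Lemma \ref{klein}. By uniqueness of reduced words in $K*gKg^{-1}$, their intersection is $H*gH'g^{-1}$.
\end{proof}

These lemmas and Theorem \ref{main} prove Corollary \ref{cor} in dimension three. For $n>3$, take $X=\X\times\PP^{n-3}$. Then $\Aut^0(X)=\mathrm{PGL}_{n-2}(\C)$, and every automorphism permutes its orbits. Since holomorphic maps from $\X$ to this affine group are constant, $\Aut(X)=H\times\mathrm{PGL}_{n-2}(\C)$. The corollary follows.

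\section{The case of surfaces.}

\begin{theorem}\label{surfaces}
Let $S$ be a compact complex surface with minimal model $S_0$. If $S_0$ is of class {\rm VII} with $b_2>0$, assume that it contains a global spherical shell. Then the automorphisms of $S$ homotopic to the identity form finitely many connected components. In particular, $\Aut^1(S)/\Aut^0(S)$ is finite.
\end{theorem}

The main theorem of \cite{GSS} states that every minimal class VII surface with $b_2>0$ contains such a shell. With it, Theorem \ref{surfaces} covers all surfaces.

The K\"ahler case follows from \cite{Lieb,Fuj}. Otherwise, by the classification \cite{BHPV,Tel}, $S_0$ is a Hopf, Inoue, Kodaira or properly elliptic surface, or else a Kato surface, that is, a minimal surface with $b_2>0$ and a global spherical shell.

Let $\tilde S\to\tilde S_0$ be the map of universal coverings, and $\pi$ their common deck group. Let $Z$ be the group of automorphisms of $\tilde S_0$ which commute with $\pi$ and preserve every irreducible compact curve of negative self-intersection. Choose one lift $x_j\in\tilde S_0$ of each point of $S_0$ that is blown up in $S$. Let $A\subset Z$ be the subgroup fixing each $x_j$ and each of the successive centres of blow-up above $x_j$.

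\begin{lemma}\label{reduction}
If $A$ has finitely many path components, the theorem holds for $S$.
\end{lemma}

\begin{proof}
The elements of $A$ lift to $\tilde S$ and descend to $S$. This defines a continuous morphism $A\to\Aut(S)$. We show that its image contains every $f$ homotopic to the identity.

Lifting a homotopy gives a lift $\tilde f$ which commutes with $\pi$ and acts trivially on $H_2(\tilde S,\Z)$. Distinct irreducible compact curves intersect non-negatively, so $\tilde f$ preserves each one of negative self-intersection (compare \cite[\S 2]{CL}). It therefore descends through the successive contractions. At each step it fixes the centres and still acts trivially on $H_2$. We end with an element of $A$.
\end{proof}

The conditions defining $A$ inside $Z$ are algebraic conditions on a finite jet at each $x_j$. Hence it is enough to parametrize a finite index subgroup of $Z$ by a complex algebraic variety on which these conditions remain algebraic. Indeed, a subvariety has finitely many path components.

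\begin{lemma}\label{classical}
If $S_0$ is a Hopf, Inoue, Kodaira or non-K\"ahler properly elliptic surface, then $A$ has finitely many path components.
\end{lemma}

\begin{proof}
For a Hopf surface, $\tilde S_0=\C^2\setminus\{0\}$ and the centre of $\pi$ contains a contraction $\gamma$, which we put in Poincar\'e--Dulac normal form \cite{Kod}. The automorphisms commuting with $\gamma$ form an algebraic group of polynomial maps of bounded degree \cite{We}. This group contains $\pi$, and $Z$ is the centralizer of $\pi$ in it. So $Z$ is algebraic.

For an Inoue surface or a non-K\"ahler properly elliptic surface, $\tilde S_0=\HH^2\times\C$, see \cite{Wall}. By Liouville's theorem, its automorphisms have the form
\[
(w,z)\longmapsto(m(w),\,a(w)z+b(w)).
\]
The image of $\pi$ in $\mathrm{PSL}_2(\R)$ acts cocompactly on $\HH^2$, whereas the centralizer of a non-trivial element does not. So $m=Id$ for an element of $Z$. The function $a$ is then $\pi$-invariant, hence constant. Commutation with $\pi$ now means exactly that the vector field $((a-1)z+b(w))\partial_z$ is $\pi$-invariant. Such fields form a subspace of the finite-dimensional space $H^0(S_0,TS_0)$. The group $Z$ is the subset $a\neq0$ of this subspace, and jets are affine functions on it.

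For a Kodaira surface, $\tilde S_0=\C^2$ and a normal subgroup $\pi'$ of finite index in $\pi$ defines a primary Kodaira surface. By \cite{Kod}, $\pi'$ consists of maps
\[
(w,z)\longmapsto(w+\alpha,\,z+\bar\alpha w+\beta),
\]
where $\alpha$ ranges over a lattice and the maps with $\alpha=0$ form a lattice of translations. An automorphism commuting with $\pi'$ preserves the algebraic reduction, which is given by $w$. So it has the form $(w+c,z+b(w))$, with $b(w+\alpha)-b(w)=\bar\alpha c$. The derivative $b'$ is doubly periodic, hence constant, and $b'\alpha=c\bar\alpha$ on a lattice gives $b'=c=0$. The centralizer of $\pi'$ is thus the group $\C$ of translations in $z$. The group $\pi$ acts linearly on it by conjugation, so $Z$ is either trivial or equal to $\C$.
\end{proof}

Assume from now on that $S_0$ is a Kato surface. We recall its description from \cite{Dl}. Let $B$ be a ball in $\C^2$. There are a sequence of blow-ups $\Pi_1:B_1\to B$ above $0$, and an embedding $\sigma_1:\bar B\to B_1$. Each centre after the first, and also $\sigma_1(0)$, lies on the most recent exceptional curve. The map $F=\Pi_1\circ\sigma_1$ is a contraction fixing $0$. Replacing $\sigma_1(B)$ with a copy of $B_1$, and iterating, we get $\Pi_n:B_n\to B$ and $\sigma_n$ with $F^n=\Pi_n\circ\sigma_n$.

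The increasing union $V$ of the sets $B_n\setminus\{\sigma_n(0)\}$ is a half of $\tilde S_0$, bounded by a sphere. A generator $T$ of $\pi\simeq\Z$ sends $V$ into itself, $\bar V\setminus T(V)$ is a compact fundamental domain, and $\tilde S_0=\bigcup T^{-n}(V)$. The maps $\Pi_n$ define $\rho:V\to B$ with $\rho\circ T=F\circ\rho$. It is an isomorphism above $B\setminus\{0\}$, and $\rho^{-1}(0)$ is the union of the compact curves of $V$. These all have negative self-intersection. The following correspondence is essentially due to Dloussky.

\begin{lemma}\label{germs}
The relation $\psi\circ\rho=\rho\circ\phi$ identifies the elements $\phi$ of $Z$ with the invertible germs $\psi$ of $(\C^2,0)$ commuting with $F$.
\end{lemma}

\begin{proof}
Let $\phi\in Z$. As it commutes with $T$, it sends $T^n(V)$ into $V$ for some $n$. It also preserves $\rho^{-1}(0)$. When a ball $B'$ shrinks to $0$, the compact sets $\rho^{-1}(\bar B')\setminus T^n(V)$ shrink to a subset of $\rho^{-1}(0)$. So $\phi$ sends $\rho^{-1}(B')$ into $V$ for $B'$ small. By Hartogs' theorem, $\rho\circ\phi\circ\rho^{-1}$ extends to a germ $\psi$ fixing $0$. It commutes with $F$, and $\phi^{-1}$ provides its inverse.

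Conversely, let $\psi$ commute with $F$. Each centre of blow-up in $\Pi_n$ is the image of $0$ under the lift of $F^n$ to the preceding stage. Since $\psi\circ F^n=F^n\circ\psi$, induction shows that $\psi$ fixes all these centres. So it lifts to a map $\phi:\rho^{-1}(B')\to V$ which commutes with $T$ and preserves each compact curve. The formula $T^{-n}\circ\phi\circ T^n$ extends it to an element of $Z$.
\end{proof}

The last construction is continuous in holomorphic families of germs.

\begin{lemma}\label{kato}
If $S_0$ is a Kato surface, then $A$ has finitely many path components.
\end{lemma}

\begin{proof}
By the normal forms of Dloussky and Favre \cite{Dl,Fav}, collected in \cite{Toma}, we may assume that the germ $F$ is of one of the two following types.

\smallskip
\emph{First type} (Enoki and intermediate surfaces). Here
\[
F(z,w)=(\lambda w^sz+P(w),\,h(w)),
\]
with $\lambda\neq0$, $s\geq1$ and $P$ a polynomial vanishing at $0$. Moreover $h(w)=tw$ with $0<|t|<1$, or $h(w)=w^d$ with $d\geq2$.

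Let $\psi=(\psi_1,\psi_2)$ commute with $F$. It preserves the critical set $w=0$, so $\psi_2=wu$ with $u(0)\neq0$. We get $u\circ F=u$ or $u\circ F=u^d$. Since $F^n\to0$, the first relation gives $u=u(0)$ and the second gives $|u|=1$. In both cases $u$ is a constant $\epsilon$. Differentiating the first component of $\psi\circ F=F\circ\psi$ yields
\[
(\partial_z\psi_1)\circ F=\epsilon^s\,\partial_z\psi_1 .
\]
As $\partial_z\psi_1(0)\neq0$, we have $\epsilon^s=1$, and $\partial_z\psi_1$ is constant. The finite index subgroup $\epsilon=1$ thus consists of the germs $(az+b(w),w)$ with $a\neq0$, $b(0)=0$ and
\begin{equation}\label{linear}
(a-1)P+b\circ h-\lambda w^sb=0 .
\end{equation}
This equation is linear in $(a-1,b)$. For $a=1$, a non-zero solution can only exist if $h(w)=w^d$, and it then vanishes to order exactly $s/(d-1)$. So the solutions of \eqref{linear} form a space of dimension at most two. In particular, they all converge on a common disc $|w|<r$.

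After replacing $x_j$ by $T^n(x_j)$, each $\rho(x_j)$ is either the origin or a point with $0<|w|<r$. In the first case, the conditions defining $A$ say that $\psi$ fixes finitely many points infinitely near the origin. In the second case, they say that $\psi$ fixes $\rho(x_j)$ and finitely many points infinitely near it. This does not depend on $n$, because on $w\neq0$ the map $F$ is locally biholomorphic and injective on each line $w=\text{constant}$. In both cases the conditions are algebraic in $(a,b)$.

\smallskip
\emph{Second type} (Inoue--Hirzebruch surfaces). Here $F$ is the monomial map given by a non-negative matrix $M\in\mathrm{GL}_2(\Z)$ whose square has positive entries. The critical set of $F^2$ is $zw=0$. So, on a subgroup of index at most two, $\psi=(zu,wv)$ with $u,v$ units. The vector $\theta=(\log(u/u(0)),\log(v/v(0)))$ satisfies $\theta=M^{-n}(\theta\circ F^n)$ for all $n$. Since $F^2$ vanishes to order at least two, $F^n$ tends to $0$ faster than any exponential, so $\theta=0$. Thus $(u,v)$ is constant, and is a fixed point of $F$ in $(\C^*)^2$. There are finitely many of these, as $1$ is not an eigenvalue of $M$. Hence $Z$ is finite.
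\end{proof}

Theorem \ref{surfaces} follows from Lemmas \ref{reduction}, \ref{classical} and \ref{kato}.

\section{Final Comments.}\label{fin}

In Theorem \ref{surfaces}, homotopy cannot be replaced by the action on cohomology. Take the Hopf surface defined by $(z,w)\mapsto(\alpha z,\beta w)$, with $\alpha$ and $\beta$ multiplicatively independent, and blow up the images of $(1,0)$ and $(0,1)$. No vector field survives. Yet $(z,w)\mapsto(\alpha z,w)$ induces an automorphism of infinite order acting trivially on integral cohomology.

In view of Corollary \ref{cor}, one could hope that every finitely presented group, or at least every finite group, occurs in dimension three. This is false in every fixed dimension.

\begin{proposition}
Let $X$ be a compact connected complex $n$-fold and $p$ an odd prime. If $\Aut^1(X)/\Aut^0(X)$ contains $(\Z_p)^r$, then $r\leq 3n(3n+1)/2$.
\end{proposition}

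\begin{proof}
Consider first a subgroup $E\simeq(\Z_p)^s$ of $\Aut^1(X)$. It acts trivially on $H^*(X,\Z)$, so $p$ kills $H^i(E,H^j(X,\Z))$ for $i>0$. By the spectral sequence of the Borel construction, the image of $H^{2n}_E(X,\Z)$ in $H^{2n}(X,\Z)$ has index dividing $p^{2n}$. For an elementary abelian $p$-group acting on a closed oriented manifold and preserving the orientation, this index is the size of the smallest orbit \cite{Br}. So a subgroup of rank at least $s-2n$ fixes a point. It embeds in $\mathrm{GL}_n(\C)$, whence $s\leq3n$.

A Lie group with finitely many components has a finite subgroup meeting all of them; apply \cite[Lemme 5.11]{BS} to a maximal compact subgroup. Taking a Sylow subgroup, we obtain a finite $p$-group $P\subset\Aut^1(X)$ which surjects onto $(\Z_p)^r$. Its abelian subgroups are generated by $3n$ elements. By a theorem of Thompson \cite[III.12.3]{Hup}, this implies that $P$ is generated by $3n(3n+1)/2$ elements.
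\end{proof}

We do not know the complete list of groups that occur in dimension three. All our examples are linear, and it would be interesting to decide whether $\Aut^1(X)/\Aut^0(X)$ is always residually finite.

\begin{thebibliography}{99}

\bibitem{Arm} Armstrong, M.A. \emph{The fundamental group of the orbit space of a discontinuous group}. Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem{BHPV} Barth, W., Hulek, K., Peters, C. and Van de Ven, A. \emph{Compact Complex Surfaces}. Second edition, Springer, Berlin, 2004.

\bibitem{BS} Borel, A. and Serre, J.-P. \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}. Comment. Math. Helv. \textbf{39} (1964), 111--164.

\bibitem{Br} Browder, W. \emph{Actions of elementary abelian $p$-groups}. Topology \textbf{27} (1988), 459--472.

\bibitem{CL} Catanese, F. and Liu, W. \emph{On topologically trivial automorphisms of compact K\"ahler manifolds and algebraic surfaces}. arXiv:2012.11272.

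\bibitem{CS} Catanese, F. and Sch\"utt, M. \emph{Numerically trivial automorphisms of elliptic surfaces III: the non-algebraic case}. arXiv:2607.19882.

\bibitem{DOYZ} Dinh, T.-C., Oguiso, K., Yu, X. and Zhou, Q. \emph{A rational surface with discrete and non-finitely generated automorphism group}. arXiv:2609.40045.

\bibitem{Dl} Dloussky, G. \emph{Structure des surfaces de Kato}. M\'em. Soc. Math. France (N.S.) \textbf{14} (1984).

\bibitem{Fav} Favre, C. \emph{Classification of $2$-dimensional contracting rigid germs and Kato surfaces. I}. J. Math. Pures Appl. \textbf{79} (2000), 475--514.

\bibitem{Fuj} Fujiki, A. \emph{On automorphism groups of compact K\"ahler manifolds}. Invent. Math. \textbf{44} (1978), 225--258.

\bibitem{Gui} Guillot, A. \emph{Sur les \'equations d'Halphen et les actions de $\mathrm{SL}_2(\C)$}. Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{105} (2007), 221--294.

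\bibitem{Hup} Huppert, B. \emph{Endliche Gruppen I}. Springer, Berlin, 1967.

\bibitem{Kod} Kodaira, K. \emph{On the structure of compact complex analytic surfaces. I, II}. Amer. J. Math. \textbf{86} (1964), 751--798, and \textbf{88} (1966), 682--721.

\bibitem{Les} Lesieutre, J. \emph{A projective variety with discrete, non-finitely generated automorphism group}. Invent. Math. \textbf{212} (2018), 189--211.

\bibitem{Lieb} Lieberman, D.I. \emph{Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}. Lecture Notes in Math. \textbf{670}, Springer, Berlin, 1978, 140--186.

\bibitem{Mas} Maskit, B. \emph{Kleinian Groups}. Grundlehren Math. Wiss. \textbf{287}, Springer, Berlin, 1988.

\bibitem{Me1} Meersseman, L. \emph{A note on the automorphism group of a compact complex manifold}. arXiv:1611.06865.

\bibitem{Me2} Meersseman, L. \emph{Kuranishi and Teichm\"uller}. arXiv:1709.07237.

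\bibitem{Me3} Meersseman, L. \emph{The Teichm\"uller and Riemann moduli stacks}. arXiv:1311.4170.

\bibitem{Men} M\'endez, M. \emph{Complex orthogonal geometric structures of dimension three}. arXiv:1809.06953.

\bibitem{GSS} OpenAI. \emph{Global Spherical Shells on Minimal Surfaces of Class VII}. Preprint, September 2026, \url{github.com/openai/math}.

\bibitem{Pal} Palais, R.S. \emph{Local triviality of the restriction map for embeddings}. Comment. Math. Helv. \textbf{34} (1960), 305--312.

\bibitem{PS} Prokhorov, Yu. and Shramov, C. \emph{Automorphism groups of Inoue and Kodaira surfaces}. arXiv:1812.02400.

\bibitem{Tel} Teleman, A. \emph{Projectively flat surfaces and Bogomolov's theorem on class $\mathrm{VII}_0$ surfaces}. Internat. J. Math. \textbf{5} (1994), 253--264.

\bibitem{Toma} Toma, M. \emph{On the K\"ahler rank of compact complex surfaces}. arXiv:0704.1195.

\bibitem{Wall} Wall, C.T.C. \emph{Geometric structures on compact complex analytic surfaces}. Topology \textbf{25} (1986), 119--153.

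\bibitem{We} Wehler, J. \emph{Versal deformation of Hopf surfaces}. J. Reine Angew. Math. \textbf{328} (1981), 22--32.

\end{thebibliography}
\end{document}
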